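\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal Entanglement in a Two-Transmon Qubit System under Inefficient Continuous Measurement and Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much entanglement two coupled transmon qubits can sustain when the spontaneous emission of each is monitored separately with efficiency $\eta$. We prove that the long-time average of the concurrence cannot exceed $1/(2-\eta)$. The bound holds for arbitrary decay rates, any adaptive combination of photon counting and homodyne detection, and any Hamiltonian feedback. Postselection can exceed it only with a success probability that is exponentially small in the observation time. For every $\eta>0$ the bound is attained, without postselection, by homodyne feedback throughout the unbroken $\mathcal{PT}$-symmetric phase of the exchange-coupled pair. At strong coupling it is approached with single-transmon drives alone. For $\eta=0.8$ the stationary concurrence is $5/6$, whereas under no-click postselection of the undriven pair it decays to zero. For $\eta=0$ our result proves the limit $1/2$ on coherent control, which previously rested on numerical optimization.
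\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The field radiated by a decaying qubit carries information about the qubit. An observer who records this field can discard unfavorable runs, or can act on the qubit according to the record \cite{WMbook}. Superconducting circuits allow the fluorescence to be tracked \cite{Campagne1}, postselected \cite{Naghiloo} and fed back \cite{Campagne2}. In practice only a fraction $\eta$ of the field is detected, and this limits how well entanglement can be protected.

Nongthombam and Sarma \cite{NS} recently studied two exchange-coupled transmons with independent detectors. They showed that keeping only the runs without a click prolongs the entanglement, and they related the dynamics to an exceptional point. For $\eta<1$ the entanglement in their scheme still vanishes at long times. With perfect detectors, local monitoring can slow the loss of entanglement \cite{VS}, and feedback can correct spontaneous emission \cite{Ahn}. Particular feedback schemes have been developed for coupled qubits \cite{ManciniWang,Rafiee}, for collective decay \cite{WWM,CarvalhoHope}, and for joint detection of two outputs \cite{Lewalle,Karmakar}. Limits that apply to whole classes of controllers are known for Gaussian entanglement \cite{Serafini}, for the fidelity with a target state \cite{OConnor}, and for purification under Hermitian monitoring \cite{Liu}. For two unmonitored qubits with equal decay rates, Sauer, Gneiting and Buchleitner \cite{Sauer1,Sauer2} found a Hamiltonian whose stationary concurrence approaches $1/2$. Their numerical optimizations indicate that no static or periodic Hamiltonian does better. To our knowledge this limit has not been proved, and the optimum for $0<\eta<1$ has not been determined.

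Here we show that the largest sustainable concurrence is exactly $1/(2-\eta)$ for every $\eta\in[0,1]$. The scheme that reaches this value combines two known ingredients. One is selective driving between the ground state and a Bell state \cite{Sauer1,Sauer2}. The other is the homodyne feedback law that holds a single two-level atom at excited population $1/(2-\eta)$ \cite{WangWiseman,WMW}.

Our main contribution is the matching upper bound, which covers adaptive measurements, feedback with memory, and postselection. As in Refs.~\cite{Sauer1,Liu}, we start from the fact that a Hamiltonian cannot change the spectrum of the state. We then identify a cubic function of the spectrum that must grow on average whenever the concurrence exceeds $1/(2-\eta)$. Since this function is bounded, the excess cannot last. All results are analytical.

Section~\ref{sec:model} defines the model and states the bound. Section~\ref{sec:fb} gives the feedback scheme that attains it. In Sec.~\ref{sec:limit} we reduce the bound to an inequality between instantaneous rates, which is derived in Sec.~\ref{sec:rate}. The appendices contain the required two-qubit inequalities and the implementation with local drives.

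%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Continuous Measurement and Control of Two Transmons}
\label{sec:model}

We use the effective two-qubit model of Ref.~\cite{NS}. Transmon $x\in\{a,b\}$ has lowering operator $\sigma^-_x=\ket{g}_x\!\bra{e}$ and decay rate $\Gamma_x$, and $\Gamma=\Gamma_a+\Gamma_b$. On resonance, the cavity-mediated coupling in the interaction frame is
\begin{equation}
H_I=G\,(\ket{eg}\bra{ge}+\ket{ge}\bra{eg}),\qquad G>0 .
\end{equation}
We quantify entanglement by the concurrence \cite{Wootters},
\begin{equation}
C(\rho)=\max\{0,\lambda_0-\lambda_1-\lambda_2-\lambda_3\}.
\end{equation}
Here $\lambda_0\ge\dots\ge\lambda_3$ are the square roots of the eigenvalues of $\rho\tilde\rho$, where $\tilde\rho=(\sigma_2\otimes\sigma_2)\rho^T(\sigma_2\otimes\sigma_2)$ and $\sigma_{1,2,3}$ are the Pauli matrices. The concurrence is continuous, convex and homogeneous of degree one.

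It is useful to see first what no-click postselection achieves. Let the undriven pair start in a state $\ket{\varphi_0}$ with one excitation, and put $\ket{\varphi_t}=e^{-iH_{\rm eff}t}\ket{\varphi_0}$ with $H_{\rm eff}=H_I-\frac i2\sum_x\Gamma_x\ket{e}_x\!\bra{e}$. The unnormalized no-click state is $\ket{\varphi_t}\bra{\varphi_t}+(1-\eta)(1-\|\varphi_t\|^2)\ket{gg}\bra{gg}$. The postselected and unmonitored concurrences are therefore related by
\begin{equation}
C_{\rm ps}(t)=\frac{C_{\rm un}(t)}{1-\eta+\eta\|\varphi_t\|^2}\le\frac{C_{\rm un}(t)}{1-\eta}.
\label{eq:ps}
\end{equation}
For $\eta<1$ the gain is at most a constant factor, and the asymptotic decay rate is unchanged.

We now allow general monitoring and control. The conditional state obeys \cite{WMbook}
\begin{align}
d\rho={}&-i[H_t,\rho]\,dt+\sum_{x}\Gamma_x\mathcal D[\sigma_x^-]\rho\,dt
+\sum_j\Big(\frac{L_j\rho L_j^\dagger}{P_j}-\rho\Big)(dN_j-\gamma_jP_j\,dt)\nonumber\\
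&+\sum_l\sqrt{\gamma_l}\,\mathcal H[e^{i\phi_l}\sigma^-_{x_l}]\rho\,dW_l ,
\label{eq:sme}
\end{align}
where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $\mathcal H[L]\rho=L\rho+\rho L^\dagger-\langle L+L^\dagger\rangle\rho$. Counter $j$ observes transmon $x_j$ with a local oscillator of amplitude $\beta_j$. Thus $L_j=\sigma^-_{x_j}+\beta_j$, $P_j=\langle L_j^\dagger L_j\rangle$, and the counting process $N_j$ has rate $\gamma_jP_j$. Homodyne detector $l$ has phase $\phi_l$ and an independent Wiener noise $W_l$. Heterodyne detection corresponds to two such detectors. The rates $\gamma_j,\gamma_l$ of all detectors on transmon $x$ add up to $\eta\Gamma_x$.

The two-qubit Hamiltonian $H_t$ is arbitrary. Both it and the detector settings may depend on the entire past record. We also allow instantaneous record-dependent unitaries, including Markovian feedback of the currents \cite{WM93}. We call any such choice a protocol, and define
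\begin{equation}
\overline C_T=\frac1T\int_0^TC(\rho_t)\,dt,\qquad p=\frac1{2-\eta}.
\end{equation}

\emph{Main result.} Take any initial state and any protocol. Postselect on any set $\mathcal S$ of records that has probability $P_{\mathcal S}>0$. Then
\begin{equation}
\boxed{\;\E\big[\,\overline C_T\,\big|\,\mathcal S\,\big]\le\frac1{2-\eta}+\frac1{\Gamma T}+2\sqrt{\frac{\ln(1/P_{\mathcal S})}{\Gamma T}}\;}
\label{eq:main}
\end{equation}
and the constant $1/(2-\eta)$ is optimal for every $\eta\in[0,1]$.

Without postselection the last term vanishes. By convexity, the bound then also applies to the concurrence of the unconditional state $\E\rho_t$, and in particular to any stationary state. The time average matters: at a single prescribed instant, fast gates can always turn $\ket{gg}$ into a Bell state.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generation of Stationary Entanglement by Feedback}
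\label{sec:fb}

The exceptional point of Ref.~\cite{NS} lies at $G=|\Gamma_a-\Gamma_b|/4$. At this point and in the unbroken phase above it, we can define
\begin{equation}
\ket\psi=\frac{\ket{eg}+e^{i\chi}\ket{ge}}{\sqrt2},\qquad \sin\chi=\frac{\Gamma_a-\Gamma_b}{4G}.
\end{equation}
Substitution gives $H_{\rm eff}\ket\psi=(\varpi-i\bar\Gamma/2)\ket\psi$, with $\varpi=G\cos\chi$ and $\bar\Gamma=\Gamma/2$. Let $s=\ket{gg}\bra\psi$, and let $\Pi$ project onto the span of $\ket{gg}$ and $\ket\psi$. On this subspace $\sigma_a^-=s/\sqrt2$ and $\sigma_b^-=e^{i\chi}s/\sqrt2$. The subspace is therefore invariant under the monitored dynamics, and it behaves as a two-level atom with decay rate $\bar\Gamma$.

Every pure state in the subspace has concurrence equal to its $\psi$ population. Since the concurrence of a mixed state is the smallest average over its pure-state decompositions \cite{Wootters}, we have $C(\rho)=w\equiv\bra\psi\rho\ket\psi$ for every state in the subspace.

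For $\eta>0$, we detect both outputs by homodyning, with $\phi_a=\varpi t$ and $\phi_b=\varpi t-\chi$. The two records are added electronically with weights $\sqrt{\Gamma_x/\Gamma}$. In the frame rotating at $\varpi$, the resulting signal is
\begin{equation}
dI=\sqrt{\eta\bar\Gamma}\,\langle s+s^\dagger\rangle\,dt+dW .
\label{eq:current}
\end{equation}
To this effective atom we apply the feedback law of Refs.~\cite{WangWiseman,WMW},
\begin{equation}
H_{\rm fb}=i\sqrt{\bar\Gamma/\eta}\;(s^\dagger-s)\,\frac{dI}{dt}.
\label{eq:fb}
\end{equation}
The Wiseman--Milburn equation \cite{WM93,WMbook} for the unconditional state then reads
\begin{equation}
\dot\rho=(1-\eta)\bar\Gamma\,\mathcal D[s]\rho+\frac{\bar\Gamma}{\eta}\,\mathcal D\big[s^\dagger-(1-\eta)s\big]\rho .
\end{equation}
It gives $\dot w=(\bar\Gamma/\eta)[1-(2-\eta)w]$. Starting from $\ket{gg}$, we obtain
\begin{equation}
C(t)=\frac{1-e^{-(2-\eta)\bar\Gamma t/\eta}}{2-\eta},\qquad
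\rho_\infty=\frac{\ket\psi\bra\psi+(1-\eta)\ket{gg}\bra{gg}}{2-\eta}.
\label{eq:ss}
\end{equation}
The constant in Eq.~\eqref{eq:main} is thus attained with every run kept. For the values $\Gamma_a=0.3$~MHz, $\Gamma_b=0.2$~MHz and $\eta=0.8$ used in Ref.~\cite{NS}, the stationary concurrence is $5/6$ for all $G\ge0.025$~MHz. For $\eta=0$, a resonant drive proportional to $s+s^\dagger$ gives $w\to1/2$ as its amplitude grows, in agreement with Refs.~\cite{Sauer1,Sauer2}.

The operator in Eq.~\eqref{eq:fb} acts jointly on the two transmons. Appendix~\ref{app:local} shows that for $G/\Gamma\to\infty$ the same concurrence is approached using only $H_I$ and finite pulses on the individual transmons.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectrum of the Conditional State and the Entanglement Limit}
\label{sec:limit}

Let $e_2(\rho)$ and $e_3(\rho)$ be the second and third elementary symmetric polynomials of the eigenvalues of $\rho$, and define
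\begin{equation}
V(\rho)=e_2(\rho)+2e_3(\rho).
\end{equation}
On states $0\le V\le1/2$, with the maximum at the maximally mixed state. Hamiltonians and feedback unitaries leave $V$ unchanged. We write $V'[X]$ for the derivative of $V$ at $\rho$ in the direction $X$.

Consider a decay channel $\sigma^-$ of unit rate on either transmon. If the channel is unobserved, it changes $2V$ at the rate
\begin{equation}
v_{\rm un}=2V'\big[\mathcal D[\sigma^-]\rho\big].
\end{equation}
Suppose instead that it is observed by a counter with $L=\sigma^-+\beta$. Put $M=L^\dagger L$, $P=\langle M\rangle$ and $N=M/P-1$. The matrices $L\rho L^\dagger$ and $M\rho$ have the same spectrum, and $\mathcal D[L]$ differs from $\mathcal D[\sigma^-]$ by a commutator. The mean rate of change of $2V$ is therefore
\begin{equation}
v_\beta=2P\big\{V(\rho+N\rho)-V(\rho)-V'[N\rho]\big\}.
\label{eq:vbeta}
\end{equation}
By It\^o's formula, the rate for a homodyne detector is the limit of $v_\beta$ as $|\beta|\to\infty$ at fixed phase.

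In Sec.~\ref{sec:rate} we prove that, for every state and every $\beta$,
\begin{equation}
C(\rho)-p\le(1-\eta)\,v_{\rm un}+\eta\,v_\beta .
\label{eq:rate}
\end{equation}
Average this inequality over the detectors on transmon $x$ in proportion to their rates, multiply by $\Gamma_x$, and sum over $x$. The right side becomes the drift of $2V$ under Eq.~\eqref{eq:sme}. Let $\mathcal M_t$ be the martingale part of $V(\rho_t)$, with $\mathcal M_0=0$. Integration gives, on each trajectory,
\begin{equation}
\Gamma T\,(\overline C_T-p)\le2\big[V(\rho_T)-V(\rho_0)-\mathcal M_T\big]\le1-2\mathcal M_T .
\label{eq:path}
\end{equation}
Taking the mean proves Eq.~\eqref{eq:main} for $P_{\mathcal S}=1$.

To include postselection, we bound the fluctuations of $\mathcal M_T$. As a $2\times2$ matrix, $M$ has $\Tr M=2|\beta|^2+1$ and $\det M=|\beta|^4$, so that
\begin{equation}
\Tr M-2\sqrt{\det M}=1 .
\label{eq:M}
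\end{equation}
The two eigenvalues of $\sqrt M$ thus differ by one, and the variance of $\sqrt M$ is at most $1/4$. The state after a click has the same spectrum as $\rho'=\sqrt M\rho\sqrt M/P$. Comparing purifications of $\rho$ and $\rho'$ gives
\begin{equation}
\|\rho'-\rho\|_1\le2\big(1-\langle\sqrt M\rangle^2/P\big)^{1/2}\le P^{-1/2}.
\end{equation}
Up to a multiple of the identity, the gradient of $V$ at a state $\rho$ is $2\rho^2-3\rho$, whose spectrum lies in $[-9/8,0]$. The jump in $V$ therefore obeys $|\Delta V|\le\frac9{16}\|\rho'-\rho\|_1$, and hence $P(\Delta V)^2\le1/3$. In the homodyne limit, the same number bounds the rate of quadratic variation.

We also have $|\Delta V|\le1/2$, and $e^y-1-y\le3y^2/4$ for $|y|\le1$. The detector rates add up to at most $\Gamma$. It follows that $\exp(-\mu\mathcal M_t-\mu^2\Gamma t/4)$ is a supermartingale for $0\le\mu\le2$. With Jensen's inequality,
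\begin{equation}
P_{\mathcal S}\exp\big(-\mu\,\E[\mathcal M_T|\mathcal S]\big)\le\E\,e^{-\mu\mathcal M_T}\le e^{\mu^2\Gamma T/4}.
\label{eq:mgf}
\end{equation}
The choice $\mu=2[\ln(1/P_{\mathcal S})/(\Gamma T)]^{1/2}$ gives $-\E[\mathcal M_T|\mathcal S]\le[\Gamma T\ln(1/P_{\mathcal S})]^{1/2}$. Inserting this in Eq.~\eqref{eq:path} proves Eq.~\eqref{eq:main}. If this value of $\mu$ exceeds 2, then Eq.~\eqref{eq:main} is trivial because $C\le1$.

Markov's inequality applied to Eq.~\eqref{eq:mgf} also shows that, for $0<\mu\le1$,
\begin{equation}
\Pr\Big[\overline C_T\ge p+\frac1{\Gamma T}+\mu\Big]\le e^{-\mu^2\Gamma T/4}.
\end{equation}
Trajectories that sustain more entanglement than Eq.~\eqref{eq:ss} are exponentially rare under every protocol.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derivation of the Rate Inequality}
\label{sec:rate}

By symmetry we may take the channel to act on transmon $a$. By continuity we may assume that the reduced state $\rho_a$ is invertible. For a $2\times2$ matrix $X$, let $\tilde X=\Tr X-X$ denote its adjugate. In the basis $(\ket e,\ket g)$ of transmon $a$, write
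\begin{equation}
\rho=\begin{pmatrix}A&B\\B^\dagger&D\end{pmatrix},\qquad n=\Tr A,\qquad c=\Tr B .
\end{equation}
We use the quantities
\begin{gather}
\tau=4\det\rho_a=4n(1-n)-4|c|^2,\qquad
R=\Tr(\rho\tilde\rho)=2\Tr(\tilde AD)-2\Tr(\tilde BB^\dagger),\label{eq:R}\\
\Theta=\tfrac12(\tau-C^2),\qquad Z=R-C^2,\qquad k=2\Theta/\tau=1-C^2/\tau .
\end{gather}
Let $\xi\ge0$ be the partial trace over $b$ of the adjugate of the $4\times4$ matrix $\rho$. Then $\Tr\xi=e_3$. The diagonal entries of $\xi$ are sums of principal minors,
\begin{equation}
\xi_{gg}=\det A\,\Tr D-\Tr(\tilde ABB^\dagger),\qquad
\xi_{ee}=\det D\,\Tr A-\Tr(\tilde DB^\dagger B).
\label{eq:xi}
\end{equation}
We call a Hermitian operator $u$ on transmon $a$ \emph{balanced} if $\det u=-1$ and $\langle u\rangle=0$. For such $u$ we put
\begin{equation}
\Sigma(u)=R-\tfrac12C^2+2\det\big[\Tr_a(u\rho)\big].
\end{equation}
Appendix~\ref{app:ineq} shows that $\Theta\ge0$, and that the eigenvalues of $4\rho_a\xi$ can be written as $\Theta\nu_1$ and $\Theta\nu_2$ in such a way that, for every balanced $u$,
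\begin{gather}
\Tr(\rho u\rho u)=\Theta-\Sigma(u),\label{eq:L1}\\
0\le\nu_2\le\nu_1\le\Theta/4,\label{eq:L2}\\
\Sigma(u)\ge\nu_1+\nu_2,\qquad Z\ge\nu_1+\nu_2 .\label{eq:L3}
\end{gather}
Set $\nu=\nu_1+\nu_2$ and $\delta=\nu_1-\nu_2$.

For a Hermitian $2\times2$ matrix $Y$, the number $4\Tr(\xi Y)$ is the trace of the product of $4\rho_a^{1/2}\xi\rho_a^{1/2}$ and $\rho_a^{-1/2}Y\rho_a^{-1/2}$. It is at most the sum of the products of their ordered eigenvalues. Since $\rho_a^{-1}=4\tilde\rho_a/\tau$, this gives
\begin{equation}
4\Tr(\xi Y)\le k\Big[\nu\,m_Y+\delta\sqrt{m_Y^2-\tau\det Y}\Big],\qquad m_Y=\Tr(\tilde\rho_aY).
\label{eq:Y}
\end{equation}

\emph{The observed channel.} The matrix $N$ is nonzero and $\langle N\rangle=0$, so its eigenvalues have opposite signs. Hence $N=zu$ with $z>0$ and $u$ balanced. Put $\theta=Pz^2$. Substituting $M=P(1+zu)$ in $(\Tr M-1)^2=4\det M$ gives
\begin{equation}
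\theta=\frac1{1+\omega^2},\qquad\text{where}\quad\omega=\frac12\Big(\frac z\theta-\Tr u\Big).
\end{equation}
We have $e_2(\rho+N\rho)=\frac12-\frac12\Tr[(\rho+N\rho)^2]$. Multiplicativity of the adjugate gives $e_3(\rho+N\rho)=\det(1+N)\Tr[\xi(1+\tilde N)]$. Equation~\eqref{eq:vbeta} keeps the terms of second and third order in $N$. Using $\tilde u\Tr u=\tilde u^2-1$, we find
\begin{gather}
v_\beta=-\theta\Tr(\rho u\rho u)-4\Tr(\xi X),\\
X=\theta(2-\tilde u^2+z\tilde u)=\theta(2-\theta)-\theta(1-\theta)\tilde u^2+2\theta^2\omega\tilde u\le1+2\theta^2\omega\tilde u .
\end{gather}
Equation~\eqref{eq:Y} with $Y=\pm\tilde u$ has $m_Y=0$, so $4|\Tr(\xi\tilde u)|\le k\delta\sqrt\tau\le\delta$. With Eqs.~\eqref{eq:L1} and \eqref{eq:L3}, and $\theta=1-\theta\omega^2$, it follows that
\begin{equation}
v_\beta\ge\nu-\Theta-4e_3+\theta\big[\omega^2(\Theta-\nu)-2|\omega|\delta\big].
\end{equation}
Equation~\eqref{eq:L2} implies $\Theta-\nu\ge3\delta$, and $3\omega^2-2|\omega|\ge-1/3$. We obtain a bound that does not depend on the detector,
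\begin{equation}
v_\beta\ge\nu-\Theta-4e_3-\delta/3 .
\label{eq:obs}
\end{equation}

\emph{The unobserved channel.} Under $\mathcal D[\sigma^-]$ the blocks evolve as $\dot A=-A$, $\dot B=-B/2$ and $\dot D=A$. With Eq.~\eqref{eq:R},
\begin{equation}
2\dot e_2=2\Tr(A^2+BB^\dagger-AD)=4n^2-2n+2|c|^2+R-4\det A .
\label{eq:e2}
\end{equation}
We next differentiate Eq.~\eqref{eq:xi} and use the $2\times2$ identity $\{B,B^\dagger\}=c^*B+cB^\dagger-\Tr(\tilde BB^\dagger)$. The result is
\begin{gather}
\dot e_3=\det A+J-\xi_{ee}-3\xi_{gg},\label{eq:e3}\\
J=n\big[\Tr(\tilde AD)+\Tr(\tilde BB^\dagger)\big]-2\,\mathrm{Re}\big[c^*\Tr(\tilde AB)\big].
\end{gather}
The terms $\det A$ cancel in $v_{\rm un}=2\dot e_2+4\dot e_3$. This cancellation is the reason for the cubic term in $V$.

To bound $J$, define $B_\zeta=B-\zeta A$ and $D_\zeta=D-\zeta^*B-\zeta B^\dagger+|\zeta|^2A$ for complex $\zeta$. The blocks $A,B_\zeta,D_\zeta$ form a matrix congruent to $\rho$. This matrix is positive and has the same value of $R$. Let
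\begin{equation}
\Phi(\zeta)=\Tr(\tilde AD_\zeta)+\Tr(\tilde B_\zeta B_\zeta^\dagger)
=\Phi(0)-4\,\mathrm{Re}\big[\zeta^*\Tr(\tilde AB)\big]+4|\zeta|^2\det A .
\label{eq:Phi}
\end{equation}
Then $\Phi\ge0$, which is a known trace inequality for positive block matrices \cite{KL}. To check it, take $A=\mathrm{diag}(a_1,a_2)>0$ and use $D\ge B^\dagger A^{-1}B$. This gives $\Phi(0)\ge|a_2B_{11}+a_1B_{22}|^2/(a_1a_2)$. The same argument applies at every $\zeta$, and singular $A$ follows by continuity.

Put $\zeta_0=c/n$ and $\zeta_1=[1-1/(2n)]\zeta_0$. Equation~\eqref{eq:Phi} and $\det A\le n^2/4$ give
\begin{equation}
J=n(1-n)\Phi(\zeta_0)+n^2\Phi(\zeta_1)-\frac{|c|^2\det A}{n^2}\ge n(1-n)\Phi(\zeta_0)-\frac{|c|^2}4 .
\end{equation}
The operator $O=\sigma^--\zeta_0\ket e\bra e$ satisfies $\Tr_a(O\rho)=B_{\zeta_0}$. Both $u_1=O+O^\dagger$ and $u_2=i(O-O^\dagger)$ are balanced, and $\sum_i\det[\Tr_a(u_i\rho)]=2\Tr(\tilde B_{\zeta_0}B_{\zeta_0}^\dagger)$. Hence
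\begin{equation}
2\Phi(\zeta_0)=R+4\Tr(\tilde B_{\zeta_0}B_{\zeta_0}^\dagger)=\Sigma(u_1)+\Sigma(u_2)-Z .
\end{equation}
We insert these results in Eqs.~\eqref{eq:e2} and \eqref{eq:e3} and write $R=C^2+Z$. The total coefficient of $Z$ is $1-2n(1-n)>0$, so Eq.~\eqref{eq:L3} applies to every term:
\begin{equation}
v_{\rm un}\ge4n^2-2n+|c|^2+C^2+[1+2n(1-n)]\,\nu-4(\xi_{ee}+3\xi_{gg}).
\label{eq:unobs}
\end{equation}

\emph{Combining the channels.} Let $\epsilon=1-p\in[0,\frac12]$, so that $p(1-\eta)=\epsilon$ and $p\eta=1-2\epsilon$. Equation~\eqref{eq:rate} is equivalent to $F\ge0$, where
\begin{equation}
F=p^2-pC+\epsilon\,v_{\rm un}+(1-2\epsilon)\,v_\beta .
\end{equation}
Put $r=2n-p$ and $Y=\mathrm{diag}(1-\epsilon,1+\epsilon)$. For this matrix,
\begin{equation}
m_Y=p+2\epsilon n,\qquad \Lambda^2\equiv m_Y^2-\tau\det Y=r^2+4(1-\epsilon^2)|c|^2 .
\end{equation}
Equations~\eqref{eq:obs} and \eqref{eq:unobs} give
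\begin{equation}
F\ge\frac{(p-C)^2}2+\frac{r^2}2+(2-3\epsilon)|c|^2+\nu(m_Y-2\epsilon n^2)-4\Tr(\xi Y)-\frac{1-2\epsilon}3\,\delta .
\label{eq:F1}
\end{equation}
For states of rank at most two, $\xi$, $\nu$ and $\delta$ vanish and the right side is a sum of squares. In general, Eq.~\eqref{eq:Y} gives $\nu m_Y-4\Tr(\xi Y)\ge\nu C^2m_Y/\tau-k\delta\Lambda$. By the Cauchy--Schwarz inequality,
\begin{equation}
\frac{m_Y}\tau\ge\frac14\Big(\frac{1-\epsilon}n+\frac{1+\epsilon}{1-n}\Big)\ge\frac{1+\sqrt{1-\epsilon^2}}2>0.93 .
\end{equation}
Furthermore $2-3\epsilon\ge\frac23(1-\epsilon^2)$, $k\le1-C^2$ and $\delta\le(1-C^2)/8$. Therefore
\begin{equation}
\frac{r^2}6+(2-3\epsilon)|c|^2-k\delta\Lambda\ge\frac{\Lambda^2}6-k\delta\Lambda\ge-\frac32k^2\delta^2\ge-\frac3{16}(1-C^2)^3\delta .
\end{equation}
Equation~\eqref{eq:F1} now becomes
\begin{equation}
F\ge\frac{(p-C)^2}2+\frac{r^2}3+\nu\Big[0.93\,C^2-\frac\epsilon2(p+r)^2\Big]-\delta\Big[\frac3{16}(1-C^2)^3+\frac{1-2\epsilon}3\Big].
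\label{eq:F2}
\end{equation}
Call the right side $F_*$. It is affine in $(\nu_1,\nu_2)$, and by Eq.~\eqref{eq:L2} this point lies in the triangle $0\le\nu_2\le\nu_1\le1/8$. It suffices to show that $F_*\ge0$ at the three vertices. We use $r^2/3-\alpha(p+r)^2\ge-\alpha p^2/(1-3\alpha)$, which holds for $0\le\alpha<1/3$.

At $(0,0)$, $F_*$ is a sum of squares.

At $(\frac18,\frac18)$ we have $\nu=\frac14$, $\delta=0$ and $\alpha=\epsilon/8\le\frac1{16}$. Hence
\begin{equation}
F_*\ge\frac{(p-C)^2}2+\frac{C^2}6-\frac{p^2}{13}\ge\frac{p^2}8-\frac{p^2}{13}>0 .
\end{equation}

At $(\frac18,0)$ we have $\nu=\delta=\frac18$ and $\alpha=\epsilon/16\le\frac1{32}$. With $h=p-\frac12\ge0$,
\begin{equation}
8F_*\ge4(p-C)^2+0.93\,C^2-\frac{16}{29}\epsilon p^2-\frac3{16}(1-C^2)^3-\frac23h .
\end{equation}
Here $4(p-C)^2\ge p-C-\frac1{16}$ and $\epsilon p^2=(\frac14-h^2)(\frac12+h)\le\frac18+\frac h4$. After these substitutions the coefficient of $h$ is $1-\frac4{29}-\frac23>0$. Thus
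\begin{equation}
8F_*\ge f(C)\equiv\frac7{16}-\frac2{29}-C+0.93\,C^2-\frac3{16}(1-C^2)^3 .
\end{equation}
This polynomial is convex, since $f''=1.86+\frac98(1-C^2)(1-5C^2)\ge0.96$. Also $f(3/8)>0.005$ and $0<f'(3/8)<0.01$. The tangent at $C=3/8$ is therefore positive on $[0,1]$, and so is $f$. This proves Eq.~\eqref{eq:rate} and completes the proof of Eq.~\eqref{eq:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

Two qubits whose emission is monitored separately with efficiency $\eta$ can sustain a concurrence of $1/(2-\eta)$, and no more. No-click postselection of the undriven pair gains only the bounded factor in Eq.~\eqref{eq:ps}. Markovian homodyne feedback reaches the optimum and keeps every run. Adaptive detection, controller memory and stronger interactions cannot improve on it. Neither can postselection, unless its success probability is exponentially small.

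Three extensions of the upper bound follow directly. First, Eq.~\eqref{eq:rate} holds for each transmon separately, so for unequal efficiencies Eq.~\eqref{eq:main} holds with $1/(2-\eta)$ replaced by $\Gamma^{-1}\sum_x\Gamma_x/(2-\eta_x)$. Second, the bound survives additional unobserved dephasing, because $V$ is Schur concave and cannot decrease under unital noise. Third, the logarithmic negativity used in Ref.~\cite{NS} obeys $E_N\le\log_2(1+C)$ \cite{VADD}, so its long-time mean is at most $\log_2[(3-\eta)/(2-\eta)]$. We do not claim that these three bounds are sharp. Our result does not cover interference of the two outputs before detection, additional measurement channels or engineered reservoirs, or the higher transmon levels.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two-qubit inequalities}
\label{app:ineq}

We prove Eqs.~\eqref{eq:L1}--\eqref{eq:L3}. Consider a filter $\rho\to S\rho S^\dagger$ on transmon $a$ with $\det S=1$, and transform $u\to(S^\dagger)^{-1}uS^{-1}$. The matrix $\xi$ transforms in the same way as $u$. The spectrum of $\rho\tilde\rho$ is unchanged \cite{VDD}, and so are $C$ and $R$. The same holds for $\tau$, $\Sigma(u)$, $\Tr(\rho u\rho u)$ and the spectrum of $\rho_a\xi$. All three claims are also homogeneous in $\rho$. We may therefore assume $\rho_a=1/2$, so that $\Theta=(1-C^2)/2\ge0$.

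If $C=1$, the state is maximally entangled and $\xi$, $\Sigma(u)$, $Z$ and $\Tr(\rho u\rho u)$ all vanish. We then set $\nu_1=\nu_2=0$. From now on $C<1$, and the numbers $\Theta\nu_i$ are the eigenvalues of $2\xi$.

\emph{Proof of Eq.~\eqref{eq:L1}.} After local rotations,
\begin{equation}
\rho=\frac14\Big(1+1\otimes\mathbf b\cdot\boldsymbol\sigma-\sum_it_i\,\sigma_i\otimes\sigma_i\Big),\qquad1\ge t_1\ge t_2\ge|t_3| .
\end{equation}
The balanced operators are $u=\mathbf y\cdot\boldsymbol\sigma$ with $|\mathbf y|=1$. Direct evaluation gives
\begin{align}
4R&=1-|\mathbf b|^2+\sum_it_i^2, &
2\Sigma(u)&=2R-C^2-\sum_it_i^2y_i^2,\nonumber\\
16e_3&=1-|\mathbf b|^2-\sum_it_i^2+2t_1t_2t_3, &
4\Tr(\rho u\rho u)&=1+|\mathbf b|^2+\sum_it_i^2(2y_i^2-1).
\label{eq:pauli}
\end{align}
Equation~\eqref{eq:L1} follows by comparing these expressions.

\emph{Proof of Eq.~\eqref{eq:L2}.} For this step, choose the basis of transmon $a$ so that $\xi_{gg}$ is the larger eigenvalue of $\xi$. Let $a_1\ge a_2$ be the eigenvalues of $A$, with $a_1+a_2=1/2$. If $a_2=0$, then $\xi_{gg}=0$ and there is nothing to prove. Otherwise put $D_0=B^\dagger A^{-1}B\le D$ and $d=\Tr(D-D_0)$. By Eq.~\eqref{eq:xi}, $\xi_{gg}=a_1a_2d$.

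Let $\rho_0\ge0$ be obtained from $\rho$ by replacing $D$ with $D_0$. The difference $\rho-\rho_0=\ket g\bra g\otimes(D-D_0)$ has zero concurrence, so $C\le C(\rho_0)$. Using $\Tr BB^\dagger\le a_1\Tr D_0$,
\begin{equation}
C^2\le\Tr(\rho_0\tilde\rho_0)=2\Tr(\tilde AD_0)+2\Tr BB^\dagger-2|c|^2\le4a_1\Tr D_0=2a_1-4a_1d .
\end{equation}
Hence $2\Theta\ge2a_2+4a_1d\ge\sqrt{32\,\xi_{gg}}$. This gives $\Theta\nu_1=2\xi_{gg}\le\Theta^2/4$.

\emph{Proof of Eq.~\eqref{eq:L3}.} The minimum of $\Sigma(u)$ is $\Sigma_0=R-(C^2+t_1^2)/2$, and $Z-\Sigma_0=(t_1^2-C^2)/2$. Since $\Theta\nu=2e_3$, we must show that $t_1\ge C$ and $2\Sigma_0(1-C^2)\ge8e_3$. By Eq.~\eqref{eq:pauli},
\begin{equation}
2\Sigma_0=8e_3+t_2^2+t_3^2-t_1t_2t_3-C^2 .
\end{equation}
The second claim is therefore equivalent to
\begin{equation}
Q\equiv t_2^2+t_3^2-t_1t_2t_3-C^2-C^2(2R-t_1^2-C^2)\ge0 .
\label{eq:Q}
\end{equation}
Replacing $t_3$ by $|t_3|$ can only lower $Q$, so we write $t_3$ for $|t_3|$ below. For $C=0$ both claims are immediate, because $t_1\le1$.

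For $C>0$ we may assume, by mixing in a small multiple of the identity, that $\rho$ has full rank. We use the normal form of Refs.~\cite{KLM,VDD}: every full-rank two-qubit state equals $(S\otimes S')\rho_B(S\otimes S')^\dagger$, where $\det S=\det S'=1$ and $\rho_B$ is Bell diagonal with weights $\lambda_0,\dots,\lambda_3$. Explicitly,
\begin{equation}
\rho_B=\frac14\Big(s_0-\sum_is_i\,\sigma_i\otimes\sigma_i\Big),\qquad s_0=\sum_{\mu=0}^3\lambda_\mu,\qquad s_i=2(\lambda_0+\lambda_i)-s_0 .
\end{equation}
Then $s_0\ge s_1\ge s_2\ge s_3=C+2\lambda_3\ge C$ and $4R=\sum_\mu s_\mu^2$. Write $S'^\dagger S'=f_0+\mathbf f\cdot\boldsymbol\sigma$, where $f_0^2-|\mathbf f|^2=1$. It follows that $1=4\det\rho_a=s_0^2f_0^2-\sum_is_i^2f_i^2\ge s_0^2$.

Conjugation by a matrix of unit determinant acts on Hermitian $2\times2$ matrices with unit determinant. Computing the determinant of the map $X\mapsto2\Tr_a(X\rho)$ in the two representations of $\rho$ therefore gives
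\begin{equation}
t_1t_2t_3=s_0s_1s_2s_3 .
\label{eq:prod}
\end{equation}
For a unit vector $\mathbf y$, write $S^\dagger(\mathbf y\cdot\boldsymbol\sigma)S=x_0+\mathbf x\cdot\boldsymbol\sigma$. The $x_\mu$ are linear in $\mathbf y$, and $|\mathbf x|^2=1+x_0^2$. Evaluating $\det\Tr_a[(\mathbf y\cdot\boldsymbol\sigma)\rho]$ in both representations gives
\begin{equation}
\sum_it_i^2y_i^2=\sum_is_i^2x_i^2-s_0^2x_0^2 .
\end{equation}
The right side never exceeds $s_1^2$. It is at least $s_3^2$ on the subspace $x_0=0$, which has dimension at least two. It is at most $s_3^2$ on the subspace $x_1=x_2=0$, which has dimension at least one. By the min--max principle,
\begin{equation}
t_1\le s_1,\qquad t_2\ge s_3\ge t_3 .
\end{equation}
In particular $t_1\ge C$, which is the first claim.

From $(t_2^2-s_3^2)(s_3^2-t_3^2)\ge0$ and Eq.~\eqref{eq:prod}, we get $t_2^2+t_3^2\ge s_3^2+(s_0s_1s_2)^2/t_1^2$. The function $(s_0s_1s_2)^2/t_1^2+C^2t_1^2$ decreases on $0<t_1\le s_1$, because $s_0s_2\ge s_1C$. It is thus bounded below by its value at $t_1=s_1$, and
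\begin{equation}
Q\ge(s_3^2-C^2)+s_0^2s_2^2-s_0s_1s_2s_3-C^2(2R-s_1^2-C^2).
\end{equation}
Put $U=(s_2^2+s_3^2)/2$, so that $U\ge s_2s_3\ge C^2$ and $2R=U+(s_0^2+s_1^2)/2$. Since $s_0\le1$, we have $s_3^2-C^2\ge s_0^2(s_3^2-C^2)$. Therefore
\begin{align}
Q&\ge s_0^2(2U-C^2)-s_0s_1U-C^2\Big[\frac{s_0^2-s_1^2}2+U-C^2\Big]\nonumber\\
&=(s_0^2-C^2)(U-C^2)+(s_0-s_1)\Big[s_0U-\frac{s_0+s_1}2\,C^2\Big]\ge0 .
\end{align}
This proves Eq.~\eqref{eq:Q}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Feedback with single-transmon drives}
\label{app:local}

We start in $\ket{gg}$ and alternate between recording the signal of Eq.~\eqref{eq:current} for a time $t_s$ and applying a pulse of duration $t_p$. Let $q=1-e^{-\bar\Gamma t_s}$. From each recording window we form the number $y=\sqrt{\bar\Gamma/q}\int_0^{t_s}e^{-\bar\Gamma t/2}\,dI$, which is the quadrature of the emitted temporal mode. On the two-level subspace, the unnormalized conditional state relative to a standard Gaussian weight for $y$ is
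\begin{equation}
K_y\rho K_y^\dagger+(1-\eta)q\,s\rho s^\dagger,\qquad
K_y=\ket{gg}\bra{gg}+\sqrt{1-q}\,\ket\psi\bra\psi+\sqrt{\eta q}\,y\,s .
\end{equation}
Suppose first that the pulse is the ideal rotation $\exp[\vartheta(s^\dagger-s)/2]$ with $\vartheta=\kappa y$. In the Gaussian average over $y$, the initial coherence drops out of the populations by parity. One cycle maps $w$ to $w'$, where
\begin{equation}
2w'-1=e^{-\kappa^2/2}\Big[2w-1-wq(2-\eta\kappa^2)+2w\kappa\sqrt{\eta q(1-q)}\Big].
\label{eq:rec}
\end{equation}
For $\eta>0$ choose $\kappa=2\sqrt{q/\eta}$. The slope of this map is $1-(2/\eta-1)q+O(q^2)$, so it is a contraction for small $q$. Its fixed point satisfies
\begin{equation}
2-\frac1w=\frac{q\,\big(4\sqrt{1-q}-2+4q\big)}{e^{2q/\eta}-1}=\eta+O(q),
\end{equation}
which gives $w=p+O(q)$. For $\eta=0$ the signal is pure noise, and any fixed $\kappa>0$ leads to the same conclusion.

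We now replace the ideal rotation by the local drive
\begin{equation}
H_d(t)=\frac{i\vartheta}{2t_p}\big(e^{-i\varpi t}J_+-e^{i\varpi t}J_+^\dagger\big),\qquad J_+=\frac{(\sigma_a^-+\sigma_b^-)^\dagger}{\sqrt2},
\end{equation}
with $t_p=(\Gamma G)^{-1/2}$. As $G/\Gamma\to\infty$, we have $\varpi=G+O(\Gamma^2/G)$, and $\ket\psi$ differs from $\ket{\psi_+}=(\ket{eg}+\ket{ge})/\sqrt2$ by $O(\Gamma/G)$. In the interaction picture of $H_I$,
\begin{equation}
J_+(t)=e^{iGt}\ket{\psi_+}\bra{gg}+e^{-iGt}\ket{ee}\bra{\psi_+}.
\end{equation}
The first term produces the desired rotation. The second is detuned by about $2G$, and one integration by parts bounds its effect on the propagator by $O[(|\vartheta|+\vartheta^2)/(Gt_p)]$. Decay during the pulse contributes $O(\Gamma t_p)$. The second moment of $y$ is bounded uniformly over states. At fixed $q$, the averaged pulse therefore differs from the ideal one by at most $\epsilon_p=O(\sqrt{\Gamma/G})$ in trace norm. The ideal pulse commutes with $\Pi$.

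These errors do not accumulate. Let $\ell=\Tr[(1-\Pi)\E\rho]$, which is the population of $\ket{ee}$ plus that of the one-excitation state $\ket{\psi_\perp}$ orthogonal to $\ket\psi$. The bra $\bra{\psi_\perp}$ is a left eigenvector of $H_{\rm eff}$, and the corresponding population decays at rate $\bar\Gamma$. The state $\ket{ee}$ decays at rate $2\bar\Gamma$, and half of this flux enters $\ket{\psi_\perp}$. Thus $\dot\ell=-\bar\Gamma\ell$ while recording. Over one cycle $\ell'\le(1-q)\ell+\epsilon_p$, so $\ell\le\epsilon_p/q$ after every cycle.

The unconditional state is then within $2\sqrt{\epsilon_p/q}$, in trace norm, of a state in the two-level subspace. Hence Eq.~\eqref{eq:rec} holds up to an error that vanishes as $G/\Gamma\to\infty$, uniformly in the number of cycles. Since the map is a contraction, the long-time value of $w$ tends to its fixed point. Within a recording window $w$ changes by $O(q)$. By continuity of the concurrence, taking $G/\Gamma\to\infty$ and then $q\to0$ gives a long-time average concurrence of $1/(2-\eta)$.

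\end{document}
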